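\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\git}{/\!\!/}

\title{Classification of matrix Schubert varieties by complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14M15, 14L30; Secondary: 14M12, 14M25, 05A05}

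\begin{document}

\begin{abstract}
A matrix Schubert variety is the product of an affine space and a cone $Y_w$, on which a torus acts by scaling rows and columns. Donten-Bury, Escobar and Portakal proved that the complexity of this action takes every value except $1$, and asked for a classification of the $Y_w$ of complexity $d\ge2$. We give one for every $d$, up to isomorphism of varieties, in terms of explicit bracket words. We also show that no torus acts on $Y_w$ with smaller complexity. We characterize complexity at most $d$ by patterns of length at most $4\lfloor d/2\rfloor+4$, which is optimal, and we count the permutations of complexity $d$ asymptotically. Finally, for each $d$ finitely many bases carry the p-divisors of all these varieties. For $d=2$ the quintic del Pezzo surface suffices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

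The complexity of a torus action on a variety is the codimension of a general orbit. Normal varieties of complexity $0$ are toric. In higher complexity, Altmann and Hausen \cite{AH} describe a normal affine variety by a \emph{p-divisor}, a piece of polyhedral data living on a base whose dimension is the complexity. Given a family of varieties with torus actions, one would therefore like to know which members have a prescribed complexity, and which bases they require.

We study this problem for Fulton's matrix Schubert varieties $\overline{X_w}$, where $w\in S_n$ \cite{Fulton}. Discarding the matrix entries that occur in no equation gives a decomposition $\overline{X_w}=Y_w\times\CC^m$. Scaling rows and columns defines the \emph{usual torus action} on $Y_w$, and we write $\cx(w)$ for its complexity.

The toric case is well understood. Escobar and M\'esz\'aros \cite{EscobarMeszaros} characterized it through the Rothe diagram. Stelzer \cite{Stelzer} showed that it corresponds to avoiding $1243$ and $2143$, and that other tori give no further toric examples. Neuhaus, Portakal and Paul \cite{NPP} determined which simple reflections preserve it. Beyond the toric case, Donten-Bury, Escobar and Portakal \cite[Thms.~3.14 and 3.15]{DEP} proved that $\cx(w)$ takes exactly the values $0,2,3,4,\dots$. Escobar and Meza \cite{EscobarMeza} refined this: for fixed $n\ge4$ the values on $S_n$ are $0,2,3,\dots,(n-1)(n-3)$. These results say which complexities occur. The question closing \cite[Section~3]{DEP} asks for a classification of the $Y_w$ of a given complexity $d\ge2$. Our goal is to answer it for all $d$.

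The paper is organized as follows. Section~\ref{sec:background} fixes notation. In Section~\ref{sec:tori} we show that $\cx(w)$ depends only on the abstract variety $Y_w$.

\begin{mainthm}[Theorem~\ref{thm:tori}]
Every torus action on $Y_w$ or on $\overline{X_w}$ has complexity at least $\cx(w)$. Every torus in $\Aut(Y_w)$ attaining this bound is conjugate to the usual one.
\end{mainthm}

Thus the gap found in \cite{DEP} holds for all tori: a matrix Schubert variety that admits an action of complexity $1$ is toric.

Section~\ref{sec:classification} contains the classification. To state it, consider words in the letters $\rr$, $\cc$, an opening bracket $\langle$, and labelled closing brackets $\rangle_0,\rangle_1,\dots$, in which the brackets are properly matched. The \emph{depth} of a letter $\rr$ or $\cc$, or of a pair of brackets, is the number of other pairs enclosing it. Such a word is a \emph{bracket word} if
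\begin{itemize}
\item the whole word, and the content of each pair, is nonempty, does not begin with $\cc$, and does not end with $\rr$;
\item the label of each pair is at most its depth plus one.
\end{itemize}
Its \emph{cost} is the sum of the depths of all letters $\rr,\cc$ and of all pairs, plus the sum of the labels. An \emph{atom} is a bracket word whose first and last letters form a pair. For instance, $\rr\langle\rr\cc\rangle_0\cc$ has cost $2$, and the atom $\langle\langle\rr\cc\rangle_2\rangle_1$ has cost $8$. Each bracket word $W$ encodes a diagram of rank conditions, and hence a variety $Y_W$. Transposing this diagram is an involution on bracket words. The following is our main result.

\begin{mainthm}[Theorems~\ref{thm:classification} and \ref{thm:atoms}]
Let $d\ge0$. The varieties $Y_w$ of complexity $d$ are exactly the products $Y_{W_1}\times\dots\times Y_{W_k}$, where $W_1,\dots,W_k$ are bracket words of total cost $d$. Two such products are isomorphic as varieties if and only if their words agree up to order and transposition.

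There are finitely many atoms of each cost, and none of cost $0$ or $1$. Each $Y_w$ of complexity $d$ is a torus quotient of $\CC^N\times Y_{A_1}\times\dots\times Y_{A_s}$, for some $N$ and some atoms $A_i$ of total cost $d$.
\end{mainthm}

In Section~\ref{sec:perms} we turn from varieties to permutations. Let $a_{n,d}$ be the number of $w\in S_n$ with $\cx(w)=d$. The numbers $a_{n,0}$ are the large Schr\"oder numbers \cite{Kremer,Stelzer}.

\begin{mainthm}[Theorems~\ref{thm:patterns} and \ref{thm:count}]
The condition $\cx(w)\le d$ is characterized by avoiding patterns of length at most $4\lfloor d/2\rfloor+4$, and for no $d$ can this length be reduced. The series $\sum_na_{n,d}x^n$ lies in $\QQ(x,\sqrt{1-6x+x^2})$. For fixed $s\ge1$ and $n\to\infty$,
\[
a_{n,2s}\sim\frac{(\theta n)^s}{s!}\,a_{n,0},\qquad a_{n,2s+1}\sim(2\sqrt2-1)\,s\,a_{n,2s},\qquad\text{where }\theta=5-\frac7{\sqrt2}.
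\]
\end{mainthm}

Section~\ref{sec:small} lists the cases of small complexity and returns to p-divisors.

\begin{mainthm}[Theorem~\ref{thm:pdiv}]
For each $d$, finitely many bases, each with finitely many marked prime divisors, carry p-divisors for all $Y_w$ of complexity $d$. For $d=2$ one can take the quintic del Pezzo surface with eight of its ten lines.
\end{mainthm}

\section{Background}\label{sec:background}

\subsection{$T$-varieties and p-divisors}\label{sec:pdivdef}
Let a torus $T$ with character lattice $\mathsf M(T)$ act effectively on a normal affine variety $X$. The complexity is then $\dim X-\dim T$. Let $\sigma$ be the cone spanned by the weights of $\CC[X]$, and assume $\CC[X]^T=\CC$. By \cite[Thm.~3.4]{AH} there is a normal projective variety $Z$, with prime divisors $C_1,\dots,C_k$, and an isomorphism of graded algebras
\[
\CC[X]\cong\bigoplus_{u\in\sigma\cap\mathsf M(T)}H^0(Z,\mathcal D(u)),\qquad\mathcal D(u)=\sum_ih_i(u)C_i.
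\]
Here the $h_i$ are concave, rational and linear on the cones of a subdivision of $\sigma$. Each $\mathcal D(u)$ is a semiample $\QQ$-Cartier divisor, and it is big when $u$ is interior to $\sigma$. One calls $\mathcal D$ a \emph{p-divisor} for $X$, and we say that $(Z;C_1,\dots,C_k)$ \emph{carries} it.

\subsection{Matrix Schubert varieties and rook diagrams}
We use matrix coordinates and northwest rank conditions, as in \cite{EscobarMeza}. The conventions of \cite{DEP} are recovered by $w\mapsto w_0w$, where $w_0$ is the longest permutation. A Young diagram $\lambda$ is a finite set of cells closed under moving north and west, and $\lambda_i$ is the length of row $i$. A \emph{corner} is a cell that is last in both its row and its column. A \emph{diagonal} consists of the cells with a fixed value of $j-i$. The \emph{rim} consists of the last cell of each diagonal.

\begin{defn}
A \emph{rook diagram} $P=(\lambda,R)$ is a Young diagram $\lambda$ with a set $R\subseteq\lambda$ of \emph{rooks}, no two in the same row or column. The \emph{rank} $r(i,j)=r_P(i,j)$ of a cell is the number of rooks in $[i]\times[j]$; it is $0$ if $ij=0$. Let $L(P)$ be the skew diagram of cells of positive rank. A cell is \emph{free} if there is no rook weakly west of it in its row and none weakly north of it in its column. Equivalently, $r(i,j)=r(i-1,j-1)$. We call $P$ \emph{tight} if all its corners are free. Put
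\[
Y_P=\{z\in\CC^\lambda\mid\operatorname{rank}z_{[i]\times[j]}\le r(i,j)\text{ for all }(i,j)\in\lambda\}\subseteq\CC^{L(P)}.
\]
\end{defn}

The set $Y_P$ is a cone. It contains the basis vectors $E_{ij}$ of $\CC^{L(P)}$, as well as $E_R=\sum_{(i,j)\in R}E_{ij}$.

For $w\in S_n$, place rooks at the cells $(w(j),j)$ of $[n]^2$. The free cells form the Rothe diagram $D(w)$, and the associated variety is $\overline{X_w}$.

\begin{thm}[{\cite[Prop.~3.3, Lem.~3.10]{Fulton}, \cite[Thm.~2.4.3]{KM}}]\label{thm:fulton}
The variety $\overline{X_w}$ is irreducible and normal of dimension $n^2-|D(w)|$. It is cut out by the rank conditions at the cells of $D(w)$.
\end{thm}

Let $\lambda(w)$ be the smallest Young diagram containing $D(w)$, and let $P(w)$ be the restriction of $w$ to $\lambda(w)$. This is a tight rook diagram, and by definition $Y_w=Y_{P(w)}$. The next lemma is a version of the standard completion of a partial permutation.

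\begin{lem}\label{lem:completion}
Let $P=(\lambda,R)$ with $\lambda\subseteq[n]^2$. There is a $w\in S_n$ that restricts to $P$ and has $D(w)\subseteq\lambda$ if and only if
\begin{equation}\label{eq:height}
n-i-j+r(i,j)\ge0\quad\text{for all }(i,j)\in\lambda.
\end{equation}
In that case $w$ is unique, and $\overline{X_w}=Y_P\times\CC^{n^2-|\lambda|}$.
\end{lem}

\begin{proof}
The condition is necessary, since its left side counts the rooks of $w$ strictly southeast of $(i,j)$. Now go through the rows from top to bottom. If row $i$ has no rook of $R$, then $D(w)\subseteq\lambda$ forces its rook into the first column $j>\lambda_i$ not used in an earlier row. This gives uniqueness. Earlier rows use $i-1-r(i,\lambda_i)$ of the $n-\lambda_i$ columns beyond $\lambda_i$, so \eqref{eq:height} ensures that such a column exists. Later rooks of $R$ lie in columns at most $\lambda_i$ and cause no conflict. The procedure thus produces $w$. The last claim follows from Theorem~\ref{thm:fulton}.
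\end{proof}

Taking $n$ large, we see that every $Y_P$ is irreducible and normal, and that its dimension is the number of cells that are not free. We also see that every tight diagram is of the form $P(w)$.

\subsection{The usual torus action}
Let $T_P$ be the group of transformations $z_{ij}\mapsto s_it_j^{-1}z_{ij}$ of $\CC^{L(P)}$. It acts effectively on $Y_P$, and the weights $e_i-f_j$ of the $E_{ij}$ are pairwise distinct. Put $\cx(P)=\dim Y_P-\dim T_P$, so that $\cx(w)=\cx(P(w))$. The following count uses the border strip from the proof of \cite[Thm.~3.14]{DEP}.

\begin{lem}\label{lem:formula}
The Lie algebra $\mathfrak t$ of $T_P$ consists of the diagonal operators $\omega=(\omega_{ij})$ such that
\begin{equation}\label{eq:square}
\omega_{ij}-\omega_{i-1,j}=\omega_{i,j-1}-\omega_{i-1,j-1}
\end{equation}
whenever all four cells lie in $L(P)$. Its dimension is the number of rim cells of positive rank. Moreover, $\cx(P)=|K(P)|$, where
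\[
K(P)=\{(i,j)\in\lambda\mid0<r(i-1,j-1)<r(i,j)\}.
\]
\end{lem}

\begin{proof}
Let $H$ be the set of cells of $L(P)$ with $r(i-1,j-1)=0$. It has one cell on each diagonal that meets $L(P)$. By induction on $i+j$, a solution of \eqref{eq:square} is determined by its values on $H$. The elements of $\mathfrak t$ are the operators $\omega_{ij}=a_i+b_j$, and they are solutions.

No cell of $H$ is strictly northwest of another, so we can list $H$ with $i$ weakly increasing and $j$ weakly decreasing. Each cell in this list uses a new row or a new column. Hence $a_i+b_j$ can take arbitrary values on $H$, which proves the first two claims. Finally, the cells that are not free form the disjoint union of $H$ and $K(P)$.
\end{proof}

\section{Torus actions and isomorphisms of matrix Schubert varieties}\label{sec:tori}

In this section $P=(\lambda,R)$ is tight. We write $L=L(P)$, $V=\CC^L$ and $Y=Y_P$. Let $G\subseteq GL(V)$ be the stabilizer of $Y$, and let $\mathfrak g$ be its Lie algebra.

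\subsection{Maximality of the usual torus}
For $i<k$, let $N_{ik}$ be the operator that sends $E_{ij}$ to $E_{kj}$ whenever both cells lie in $L$, and kills the other basis vectors. Adding a multiple of row $i$ to row $k$ preserves the rank of every northwest rectangle in $\lambda$, so $N_{ik}\in\mathfrak g$. In the same way we get column operators $M_{jl}\in\mathfrak g$ for $j<l$.

For a subset $C$ of a vector space, the \emph{translations} of $C$ are the vectors $v$ with $C+\CC v=C$. They form a linear subspace.

\begin{lem}\label{lem:translation}
The cone $Y$ has no nonzero translation. Consequently, no element of $\mathfrak g$ has exactly one nonzero matrix entry, lying off the diagonal.
\end{lem}

\begin{proof}
The space of translations is $G$-stable. If it is nonzero, it contains some $E_{ij}$, because the weights of $T_P$ are distinct. Applying row and column operators, we find that it contains $E_{ab}$ for a corner $(a,b)$. This corner is free, so $E_R+E_{ab}$ has rank $r(a,b)+1$ on $[a]\times[b]$. This contradicts $E_R+E_{ab}\in Y$.

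Suppose an element of $\mathfrak g$ sends $E_p$ to $E_q$, for cells $p\ne q$, and kills the other basis vectors. Exponentiating gives $y+\CC y_pE_q\subseteq Y$ for all $y\in Y$. Since $y_p\neq0$ on a dense subset of $Y$, the vector $E_q$ would be a translation.
\end{proof}

\begin{prop}\label{prop:maximal}
The diagonal elements of $\mathfrak g$ are exactly those of $\mathfrak t$. In particular, $T_P$ is a maximal torus of $G$.
\end{prop}

\begin{proof}
Let $\omega\in\mathfrak g$ be diagonal, and suppose $\{i-1,i\}\times\{j-1,j\}\subseteq L$. The element $[[\omega,N_{i-1,i}],M_{j-1,j}]$ of $\mathfrak g$ sends $E_{i-1,j-1}$ to
\[
(\omega_{ij}-\omega_{i-1,j}-\omega_{i,j-1}+\omega_{i-1,j-1})\,E_{ij}
\]
and kills all other basis vectors. By Lemma~\ref{lem:translation} the coefficient vanishes, so $\omega\in\mathfrak t$ by Lemma~\ref{lem:formula}. A torus containing $T_P$ preserves the weight lines of $T_P$ and is therefore diagonal. This gives the second claim.
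\end{proof}

To handle nonlinear maps we use tangent cones. For a point $x$ of a variety $X$, let $\tau(x)$ be the dimension of the space of translations of the tangent cone, viewed as a subset of the Zariski tangent space. Take $X=Y\times\CC^m$. At a point $(0,z)$ the tangent space is $V\oplus\CC^m$ and the tangent cone is $Y\times\CC^m$. Near a point $(y,z)$ with $y_p\neq0$, the variety $X$ is the product of $Y\cap\{y_p=1\}$ and $\CC^*\times\CC^m$. With Lemma~\ref{lem:translation}, this gives
\begin{equation}\label{eq:tau}
\tau(0,z)=m,\qquad\tau(y,z)\ge m+1\quad\text{for }y\neq0.
\end{equation}

\begin{thm}\label{thm:tori}
Let $m\ge0$. Every effective action of a torus $T'$ on $Y_w\times\CC^m$ has complexity at least $\cx(w)$. If $m=0$ and equality holds, then $T'$ is conjugate in $\Aut(Y_w)$ to the usual torus.
\end{thm}

\begin{proof}
Let $P=P(w)$. By \eqref{eq:tau}, $T'$ preserves $\{0\}\times\CC^m$. It has a fixed point there, since its fixed locus in $\CC^m$ has Euler characteristic $1$. A torus acting effectively on an irreducible variety acts faithfully on the tangent space at a fixed point. This action preserves the tangent cone $Y\times\CC^m$ and its space of translations $\CC^m$. It is completely reducible, so $T'$ embeds in $G\times GL_m$. By Proposition~\ref{prop:maximal}, $\dim T'\le\dim T_P+m$, which is the first claim.

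Suppose $m=0$ and equality holds. The image of $T'$ in $G$ is a maximal torus, so after conjugating we may assume it is $T_P$. Let $\mathfrak m$ be the ideal of the origin. As $T_P$ contains the scalars, some $\CC^*\subseteq T'$ acts on each $\mathfrak m^k/\mathfrak m^{k+1}$ with weight $k$. A nonzero function of weight $k$ therefore vanishes to order exactly $k$, and the space of functions of weight $k$ maps isomorphically onto $\mathfrak m^k/\mathfrak m^{k+1}$. The resulting algebra isomorphism $\CC[Y]\to\operatorname{gr}_{\mathfrak m}\CC[Y]=\CC[Y]$ conjugates $T'$ to $T_P$.
\end{proof}

\subsection{Blocks and isomorphisms}\label{sec:blocks}

\begin{defn}
A \emph{block} is a nonempty tight rook diagram all of whose rim cells have positive rank.
\end{defn}

For a block $B$ the skew diagram $L(B)$ is connected. In general, the connected components of $L$ occupy disjoint intervals of rows and of columns, and no cell of one is northwest of a cell of another. Restrict $P$ to the rows and columns of one component. This does not change ranks. The component meets every diagonal of the restriction, so it contains the rim, and the corners of the restriction are corners of $P$. The restriction is therefore a block. We call these the \emph{blocks of $P$}, or of $w$ if $P=P(w)$. They satisfy
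\begin{equation}\label{eq:product}
Y_P=\prod_BY_B,\qquad T_P=\prod_BT_B.
\end{equation}
Every finite list of blocks occurs for some $w$. Indeed, placing them from northeast to southwest in disjoint rows and columns, and filling the region to their northwest with cells without rooks, gives a tight diagram.

The next theorem is analogous to the one of Tarigradschi and Xu for Grassmannian Schubert varieties \cite{TX}. Step~1 of the proof recovers a bipartite graph from its line graph, as in Whitney's theorem \cite{Whitney}.

\begin{thm}\label{thm:iso}
The varieties $Y_w\times\CC^m$ and $Y_{w'}\times\CC^{m'}$ are isomorphic if and only if $m=m'$ and the blocks of $w$ and $w'$ agree up to order and transposition of individual blocks.
\end{thm}

\begin{proof}
The condition is sufficient by \eqref{eq:product}. Conversely, suppose that an isomorphism is given, and mark the objects attached to $w'$ with primes. By \eqref{eq:tau} we have $m=m'$, and the origin maps into $\{0\}\times\CC^{m}$. The differential at the origin, taken modulo translations of the tangent cones, is a linear isomorphism $\phi\colon V\to V'$ with $\phi(Y)=Y'$. Maximal tori are conjugate, so we may assume $\phi T_P\phi^{-1}=T_{P'}$. Then $\phi$ is \emph{monomial}: it sends each $E_p$ to a multiple of $E_{\pi(p)}$, for a bijection $\pi\colon L\to L'$. Conversely, by Proposition~\ref{prop:maximal}, every monomial isomorphism $Y\to Y'$ conjugates $T_P$ to $T_{P'}$.

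\emph{Step 1: monomial isomorphisms preserve lines.} A \emph{line} is a nonempty row or column of $L$. We claim that distinct cells $p,q$ are collinear if and only if some $T_P$-weight vector in $\mathfrak g$ has a nonzero entry in position $(p,q)$ or $(q,p)$. For collinear cells, take a row or column operator. If $p=(i,j)$ and $q=(k,l)$ are not collinear, each of the weights $\pm(e_k-e_i-f_l+f_j)$ occurs only once in $\operatorname{End}(V)$. By Lemma~\ref{lem:translation} they do not occur in $\mathfrak g$. This proves the claim, so $\pi$ and $\pi^{-1}$ preserve collinearity.

Every cell of $L$ lies in a rectangle inside $L$ that runs from a rook to a corner. The corner is free, so this rectangle has at least two rows and two columns. Thus every line has at least two cells, and the lines are exactly the maximal sets of pairwise collinear cells. It follows that $\pi$ maps lines to lines and components to components. Of two distinct lines that meet, one is a row and the other a column. So on each component $\pi$ either preserves or exchanges the two kinds of lines.

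We may now restrict to one component and transpose if necessary. Then $P$ and $P'$ are blocks, and $\pi(i,j)=(\alpha(i),\beta(j))$ for permutations $\alpha,\beta$. Among all monomial isomorphisms of this form, choose $\phi$ so that $\alpha$ and $\beta$ have as few inversions in total as possible.

\emph{Step 2: $\alpha$ and $\beta$ are trivial.} Suppose $\alpha(i)>\alpha(i+1)$. Let $J$ be the set of columns $j$ with $(i,j),(i+1,j)\in L$. It is nonempty because $L$ is connected. Put $N=N_{i,i+1}$ and
\[
N^-=\phi^{-1}N'_{\alpha(i+1),\alpha(i)}\,\phi\in\mathfrak g.
\]
Then $N^-E_{i+1,j}=c_jE_{ij}$ with $c_j\ne0$ for $j\in J$, and $N^-$ kills the other basis vectors. The commutator $[N^-,N]$ is diagonal, with entries $c_j$ at $(i,j)$ and $-c_j$ at $(i+1,j)$ for $j\in J$. It lies in $\mathfrak t$ by Proposition~\ref{prop:maximal}, so $c_j=c$ is independent of $j$. Hence
\[
g=(1+N)(1-c^{-1}N^-)(1+N)\in G
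\]
is monomial. It exchanges the cells $(i,j)$ and $(i+1,j)$ for $j\in J$ and fixes all other cells. By Step~1 it maps lines to lines, so rows $i$ and $i+1$ of $L$ have no cells outside the columns $J$. Replacing $\phi$ by $\phi g$ therefore removes an inversion from $\alpha$, a contradiction. The same argument applies to $\beta$.

Now $L=L'$ and $\phi$ is diagonal. From $\phi(E_R)\in Y'$ we get $r_P\le r_{P'}$, and by symmetry $r_P=r_{P'}$. Hence $P=P'$.
\end{proof}

\section{The varieties of complexity $d$}\label{sec:classification}

It remains to list the blocks of each complexity. We use a form of the classical encoding of permutations and matchings by labelled paths, due to Fran\c con--Viennot \cite{FV} and Flajolet \cite{Flajolet}. What matters for us is that the complexity becomes a sum of nonnegative contributions, one for each step.

\subsection{Reading the rim}
Call a rook diagram \emph{anchored} if its first row and its first column each contain a rook. Blocks are anchored. Let $P$ be anchored, with $p$ rows and $q$ columns. Its rim is a path of south and west steps from $(1,q)$ to $(p,1)$. A south step enters a row at its last cell, and a west step leaves a column from its last cell. The \emph{word of $P$} records the steps as follows:
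\begin{center}
\begin{tabular}{cl}
$\rr$ & a south step into a row without a rook,\\
$\langle$ & a south step into a row with a rook,\\
$\cc$ & a west step out of a column without a rook,\\
$\rangle_m$ & a west step out of a column whose rook has $m$ rooks strictly to its northwest.
\end{tabular}
\end{center}
The \emph{level} of a letter is $1$, plus the number of earlier opening brackets, minus the number of earlier closing brackets. It equals the rank of the cell at which the step starts.

\begin{prop}\label{prop:word}
This construction is a bijection from anchored diagrams to the words that have equally many opening and closing brackets, and in which every $\rangle_m$ of level $k$ satisfies $0\le m<k$. The complexity $\cx(P)$ is the sum of the following contributions: $m$ for each letter $\rangle_m$, and $\max(k-1,0)$ for each other letter of level $k$.
\end{prop}

\begin{proof}
The word of $P$ satisfies the conditions, since the last rim cell has rank $1$, and since the rooks counted by a label lie northwest of the current cell. Conversely, a word determines the shape and the rows containing rooks. While reading it, keep the list of those rows that have been entered but whose rook is not yet placed, starting with row $1$. The length of the list is the level. At a letter $\rangle_m$, the rook of the column being left must lie in the $(m+1)$st row of the list, counted from the top. At the end one row remains, and its rook goes in column $1$. This is the inverse map.

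The \emph{hook} of a rook consists of the cells weakly east of it in its row or weakly south of it in its column. The union of the hooks has $\dim Y_P$ cells. A hook meets the diagonal of a rim cell $x$ once if its rook is weakly northwest of $x$, and otherwise not at all. So the sizes of the hooks add up to the sum of the ranks of the rim cells.

No cell lies in three hooks, and no cell of column $1$ or of a column without a rook lies in two. Consider a column left by a letter $\rangle_m$ of level $k$. Its cells lying in two hooks correspond to the rooks that are northwest of its last cell and lower than its own rook. There are $k-1-m$ of these. Therefore
\[
\dim Y_P=\sum_{x\text{ in the rim}}r(x)-\sum_{\rangle_m\text{ of level }k}(k-1-m).
\]
By Lemma~\ref{lem:formula}, we obtain $\cx(P)$ by replacing each $r(x)$ with $\max(r(x)-1,0)$. The last rim cell then contributes $0$, and every other rim cell is the start of one step. The formula follows.
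\end{proof}

From now on we identify an anchored diagram with its word. Bracket words and their cost were defined in the introduction.

\begin{thm}\label{thm:classification}
The blocks are exactly the bracket words, and the complexity of a block is its cost. Consequently, $\{W_1,\dots,W_k\}\mapsto Y_{W_1}\times\dots\times Y_{W_k}$ is a bijection from finite multisets of bracket words of total cost $d$, each word taken up to transposition, to isomorphism classes of varieties $Y_w$ of complexity $d$.
\end{thm}

\begin{proof}
All rim cells have positive rank if and only if the brackets are properly matched. In that case a letter $\rr$ or $\cc$ of depth $e$ has level $e+1$. The two brackets of a pair of depth $e$ have levels $e+1$ and $e+2$. So Proposition~\ref{prop:word} gives the required bound on labels, and shows that complexity equals cost.

A corner is free exactly when its row and its column contain no rook. Tightness thus requires that neither end of the rim be a corner. This means that the word is nonempty, begins with a south step and ends with a west step. The remaining corners correspond to a south step followed by a west step, and such a corner is free exactly when the two letters are $\rr\cc$. So the factors $\langle\cc$, $\langle\,\rangle_m$ and $\rr\rangle_m$ are forbidden. These are precisely the conditions defining bracket words. The second statement now follows from Section~\ref{sec:blocks}, in particular from \eqref{eq:product} and Theorem~\ref{thm:iso}.
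\end{proof}

\begin{ex}
For $w=25143$ we have $\lambda(w)=(4,4,4,2)$, with rooks at $(1,3)$ and $(2,1)$. This is a block with word $\langle\rr\cc\rangle_0\rr\cc$, so $\cx(w)=2$. The permutations $2143$ and $24153$ give $\langle\rr\cc\rangle_0$ and $\langle\rr\cc\rangle_0\cc$. In the conventions of \cite{DEP}, these are the examples $41523$, $3412$ and $42513$ that accompany the question there.
\end{ex}

\subsection{Atoms}
Concatenation of words has a geometric meaning.

\begin{prop}\label{prop:glue}
Let $P$ and $Q$ be anchored. Let $t\in\CC^*$ multiply the first column of $Y_P$ by $t$ and the first row of $Y_Q$ by $t^{-1}$. Then $Y_{PQ}\cong(Y_P\times Y_Q)\git\CC^*$, and $T_P\times T_Q$ acts on this quotient through a surjection onto $T_{PQ}$.
\end{prop}

\begin{proof}
Suppose $P$ has $p$ rows and a rook at $(a,1)$, and $Q$ has $q$ columns and a rook at $(1,b)$. Start with the rectangle $[p]\times[q]$, with a single rook at $(a,b)$. Attach $P$ without its first column on the east, and $Q$ without its first row on the south. Reading the rim shows that the result is $PQ$. A cell $(i,j)$ of the rectangle has rank $r_P(i,1)\,r_Q(1,j)$, and the attached cells keep their ranks.

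Given $(y,z)\in Y_P\times Y_Q$, fill the rectangle with the products $y_{i1}z_{1j}$ and copy the remaining entries. These functions generate the ring of invariants, so they embed the quotient as a closed subvariety of $\CC^{L(PQ)}$. Each column of the rectangle is a multiple of the first column of $y$, and each row is a multiple of the first row of $z$. All rank conditions of $PQ$ follow, so the image lies in $Y_{PQ}$.

General fibres are single orbits, so the image has dimension $\dim Y_P+\dim Y_Q-1$. On the other hand, $\cx(PQ)=\cx(P)+\cx(Q)$ by Proposition~\ref{prop:word}, and $\dim T_{PQ}=\dim T_P+\dim T_Q-1$ by Lemma~\ref{lem:formula}. The irreducible variety $Y_{PQ}$ thus has the same dimension as the image, and they are equal.

Finally, $T_P\times T_Q$ is generated by the scalings of all rows and columns other than the first column of $P$ and the first row of $Q$. These induce exactly the scalings of the rows and columns of $PQ$.
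\end{proof}

\begin{thm}\label{thm:atoms}
\leavevmode
\begin{enumerate}
\item Every bracket word factors uniquely as $W=F_1\cdots F_k$, where each $F_i$ is $\rr$, $\cc$ or an atom. We have $Y_\rr=Y_\cc=\CC^2$, the complexity of $Y_W$ is the total cost of the atoms, and
\[
Y_W\cong(Y_{F_1}\times\dots\times Y_{F_k})\git(\CC^*)^{k-1}.
\]
The $i$th factor $\CC^*$ scales the first column of $F_i$ by $t$ and the first row of $F_{i+1}$ by $t^{-1}$.
\item If $A$ is an atom of cost $d$, then $d\ge2$, the length of $A$ is at most $d+2$, and $\dim Y_A\le2d+3$. Both bounds are attained for every $d\ge2$. In particular, there are finitely many atoms of each cost.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), cut $W$ at every place that is not inside a pair of brackets. Then apply Proposition~\ref{prop:glue} repeatedly, noting that scaling the first column of $Q$ induces the scaling of the first column of $PQ$.

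For (2), write $A=\langle U\rangle_m$. The word $U$ has at least two letters. In $A$, each letter $\rr$ or $\cc$ costs at least $1$, and each pair of depth at least $2$ costs at least $2$. A pair of depth $1$ costs at least $1$, and it encloses a letter $\rr$ that costs at least $2$. Distinct pairs of depth $1$ enclose distinct letters. So $d$ is at least the length of $U$. The rim then has at most $d+3$ cells, which bounds $\dim T_A$. Equality holds for $\langle\rr^{d-1}\cc\rangle_0$.
\end{proof}

\section{The permutations of complexity $d$}\label{sec:perms}

\subsection{Pattern avoidance}
An \emph{inversion} is a pair of rooks $(\beta,\gamma)$ with $\beta$ strictly northeast of $\gamma$. The free cells of $w$ are the cells in the row of $\beta$ and the column of $\gamma$, for inversions $(\beta,\gamma)$. Hence a cell lies in $K(w):=K(P(w))$ if and only if
\begin{itemize}
\item some rook is strictly northwest of it,
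\item the rook of its row is weakly west of it, or the rook of its column is weakly north of it, and
\item both rooks of some inversion are weakly southeast of it.
\end{itemize}
For a set $I$ of rooks of $w$, let $K(I)$ be the set of cells whose row and column both contain a rook of $I$, and which satisfy these conditions using only rooks of $I$. By Lemma~\ref{lem:formula}, $|K(I)|$ is the complexity of the pattern formed by $I$. Clearly $K(I)\subseteq K(I')$ when $I\subseteq I'$.

An \emph{occurrence} is a set of four rooks $\{\alpha,\alpha',\beta,\gamma\}$ such that $(\beta,\gamma)$ is an inversion and $\alpha,\alpha'$ are strictly northwest of both $\beta$ and $\gamma$. These are the occurrences of $1243$ and $2143$.

\begin{lem}\label{lem:growth}
\leavevmode
\begin{enumerate}
\item If $I$ is the union of all occurrences, then $K(I)=K(w)$.
\item Let $I$ be any set of rooks, and let $O$ be an occurrence with $t$ rooks outside $I$. Then $|K(I\cup O)|\ge|K(I)|+\lceil t/2\rceil$.
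\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a cell of $K(w)$, a rook $\alpha$ strictly northwest of it, and an inversion $(\beta,\gamma)$ weakly southeast of it. Let $\xi$ and $\eta$ be the rooks of its row and column. By symmetry we may assume that $\xi$ is weakly west of the cell. Then $\{\alpha,\xi,\beta,\gamma\}$ is an occurrence. The rook $\eta$ is strictly west of $\beta$. If it is south of $\beta$, then $\{\alpha,\xi,\beta,\eta\}$ is an occurrence. Otherwise $\{\alpha,\eta,\beta,\gamma\}$ is one. So all the rooks needed lie in $I$.

(2) Write $O=\{\alpha,\alpha',\beta,\gamma\}$. The set $K(O)$ contains the cell in the row of $\beta$ and the column of the more eastern of $\alpha,\alpha'$. It also contains the cell in the column of $\gamma$ and the row of the more southern of $\alpha,\alpha'$. Each of these two cells involves two distinct rooks of $O$. If $t\ge3$, neither cell lies in $K(I)$, and we are done.

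If $t$ is $1$ or $2$, one of the two cells lies outside $K(I)$, unless (after renaming) $O\setminus I=\{\alpha\}$ and $\alpha$ is strictly northwest of $\alpha'$. In that case choose $\alpha''\in I$ weakly northwest of $\alpha'$ with no rook of $I$ strictly to its northwest. Then $\{\alpha,\alpha'',\beta,\gamma\}$ is an occurrence inside $I\cup O$. If $\alpha$ is not strictly northwest of $\alpha''$, one of its two cells involves $\alpha$ and is new. Otherwise the cell occupied by $\alpha''$ lies in $K(I\cup O)\setminus K(I)$.
\end{proof}

\begin{thm}\label{thm:patterns}
Let $d\ge0$. Then $\cx(w)\le d$ if and only if $\cx(v)\le d$ for every pattern $v$ of $w$ of length at most $4\lfloor d/2\rfloor+4$. This fails if the length is replaced by a smaller number.
\end{thm}

\begin{proof}
Monotonicity of $K$ gives one direction. Suppose $\cx(w)>d$. Starting from $I_0=\varnothing$, form $I_k$ by adding to $I_{k-1}$ an occurrence with the largest possible number $t_k$ of new rooks. Then $t_1\ge t_2\ge\cdots$. By Lemma~\ref{lem:growth}(1) there is a first $s$ with $|K(I_s)|>d$. We apply Lemma~\ref{lem:growth}(2). If $t_s\le2$, then
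\[
|I_s|\le2|K(I_{s-1})|+2\le2d+2.
\]
If $t_s\ge3$, then every step gains two cells, so $2(s-1)\le d$, while $|I_s|\le4s$. In both cases $|I_s|\le4\lfloor d/2\rfloor+4$.

For sharpness, place $s=\lfloor d/2\rfloor+1$ copies of $2143$ along the antidiagonal. A rook northwest of another belongs to the same copy. So every occurrence is one of the copies, every cell of $K$ lies in the square of a copy, and the complexity is $2s>d$. By Lemma~\ref{lem:growth}(1), every proper pattern has complexity at most $2(s-1)\le d$.
\end{proof}

\subsection{Enumeration}
We now attach a word to the permutation itself. Write $\hh$ for the two-letter word ${\rangle_0}{\langle}$. Let $\widehat P(w)$ be the restriction of $w\in S_n$ to the union of $\lambda(w)$ and all cells of $[n]^2$ of rank at most $1$.

\begin{prop}\label{prop:bijection}
The map $w\mapsto\widehat P(w)$ is a bijection from $S_n$ to the set of words of length $2n-2$ that are concatenations of $\rr$, $\cc$, $\hh$ and atoms, contain equally many letters $\cc$ and $\rr$, and have no prefix with more letters $\rr$ than $\cc$. Letters inside atoms are included in these counts. The complexity of $w$ is the total cost of the atoms.
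\end{prop}

\begin{proof}
The diagram $\widehat P(w)$ has $n$ rows and $n$ columns and satisfies \eqref{eq:height}. It also has the following properties:
\begin{enumerate}
\item[(a)] the last cell of every row and of every column has positive rank;
\item[(b)] every corner of rank at least $2$ is free.
\end{enumerate}
It determines $w$ by Lemma~\ref{lem:completion}. Conversely, let $P=(\lambda,R)$ have all these properties, and let $w$ be its completion. By (b), $\lambda$ is contained in the shape of $\widehat P(w)$, and by construction $\lambda(w)\subseteq\lambda$. If $(i,j)\in[n]^2\setminus\lambda$, then the ranks of $(i-1,j)$ and $(i,j-1)$ in $w$ are positive by (a). As $(i,j)$ is not free, its rank exceeds one of them, so it is at least $2$. Hence $P=\widehat P(w)$.

Next we translate these properties. Cut the word at all rim cells of rank $1$. Property (a) says that no $\rr$ or $\cc$ has level $0$, that is, each piece passing through rank $0$ equals $\hh$. As in the proof of Theorem~\ref{thm:classification}, (b) says that each piece passing through rank $2$ is an atom. The remaining pieces are single letters $\rr$ or $\cc$.

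The left side of \eqref{eq:height} weakly decreases along diagonals, so it is enough to test it on the rim. There it starts at $0$, increases by $1$ at $\cc$, decreases by $1$ at $\rr$, and is unchanged at brackets. This gives the prefix condition. Finally, $K(\widehat P(w))=K(w)$, because cells of $K$ have rank at least $2$.
\end{proof}

Read $\cc$ as an up step, $\rr$ as a down step and $\hh$ as a level step of length $2$. Words without atoms are then Schr\"oder paths. In that case the relation to permutations avoiding $1243$ and $2143$ is known from Egge--Mansour \cite{EggeMansour} and Reifegerste \cite{Reifegerste}. Our count in general follows the plan of Mansour and Vainshtein \cite{MV} for a prescribed number of $132$ patterns: isolate a bounded exceptional part, and count the ways to fill in the rest. Put
\[
\Delta=1-6x+x^2,\qquad\Sch=\frac{1-x-\sqrt\Delta}{2x}=\sum_{n\ge1}a_{n,0}x^{n-1},\qquad\rho=3-2\sqrt2.
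\]
From $\Sch=1+x\Sch+x\Sch^2$ we get $1-x\Sch^2=\Sch\sqrt\Delta$.

\begin{thm}\label{thm:count}
For every $d$, the series $\sum_na_{n,d}x^n$ lies in $\QQ(x,\sqrt\Delta)$. With $\theta=5-7/\sqrt2$, for fixed $s\ge1$ we have
\[
a_{n,2s}\sim\frac{(\theta n)^s}{s!}\,a_{n,0}\qquad\text{and}\qquad a_{n,2s+1}\sim(2\sqrt2-1)\,s\,a_{n,2s}.
\]
\end{thm}

\begin{proof}
Give each letter weight $t$, where $t^2=x$. Consider paths with steps $\cc,\rr,\hh$ from height $h$ to height $h'$ with minimum height $m$. Cutting them at their first descents and last ascents shows that their generating function is $\Sch\,(t\Sch)^{h+h'-2m}$.

Fix atoms $A_1,\dots,A_s$ with $s\geq1$ and total length $\ell$. Let $\alpha_i$ be the lowest height at which $A_i$ can start without going below $0$, and let $\beta_i$ be the height at which it then ends. By Proposition~\ref{prop:bijection}, the permutations with this sequence of atoms, weighted by $x^{n-1}$, have generating function
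\begin{equation}\label{eq:F}
F=t^\ell\,\Sch^{s+1}(t\Sch)^{\sum(\alpha_i+\beta_i)}\,\Psi(x\Sch^2),\qquad\Psi(y)=\sum y^{k_1+\dots+k_s-m_1-\dots-m_{s-1}}.
\end{equation}
The sum runs over integers with $k_i\ge0$ and $0\le m_i\le\min(\beta_i+k_i,\alpha_{i+1}+k_{i+1})$. Here $A_i$ starts at height $\alpha_i+k_i$, and $m_i$ is the minimum height between $A_i$ and $A_{i+1}$.

This is a sum over the lattice points of a rational polyhedron. Its recession cone has dimension $2s-1$ and does not depend on the atoms. On that cone the exponent is at least $\max_ik_i$, so it is positive away from the origin. Hence $\Psi\in\QQ(y)$, its poles lie at $0$ or at roots of unity, and $\Psi(y)\sim\gamma_s(1-y)^{1-2s}$ as $y\to1$, where $\gamma_s>0$ depends only on $s$. Since $\ell\equiv\sum(\alpha_i+\beta_i)\pmod 2$, we get $F\in\QQ(x,\sqrt\Delta)$. Only finitely many sequences of atoms have total cost $d$, which proves the first claim.

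For $|x|\le\rho$ with $x\ne\rho$ we have $|x\Sch^2|<1$ and $\Sch\neq0$, whereas $x\Sch^2=1$ at $x=\rho$. So $\rho$ is the only singularity of the algebraic power series $F$ in this disc, and
\[
F\sim\gamma'_s\,\rho^{\ell/2}(1-x/\rho)^{1/2-s}\qquad(x\to\rho),
\]
where $\gamma_s'$ depends only on $s$. To find it, apply the same computation to $s$ marks with $\ell=\alpha_i=\beta_i=0$. Then $F$ is the coefficient of $\varepsilon^s$ in the series of Schr\"oder paths whose level steps have weight $x+\varepsilon$. That series is $(1-x-\varepsilon-\sqrt{(1-x-\varepsilon)^2-4x})/(2x)$, and the most singular term of the coefficient is
\[
-\frac1{2x}\binom{1/2}{s}(2x-2)^s\Delta^{1/2-s},\qquad\Delta=(1-x/\rho)(1-\rho x).
\]
We now use singularity analysis \cite[Cor.~VI.1]{FS}: an algebraic series with unique dominant singularity $\rho$, asymptotic there to $(1-x/\rho)^{-a}$ with $a\notin\{0,-1,\dots\}$, has coefficients asymptotic to $\rho^{-n}n^{a-1}/\Gamma(a)$. Apply this to $F$ and to $\Sch-\Sch(\rho)$, and use $(-1)^s\binom{1/2}s=\Gamma(s-\frac12)/(s!\,\Gamma(-\frac12))$. For any sequence of atoms we obtain
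\[
[x^{n-1}]F\sim\frac{\rho^{\ell/2}}{s!}\Bigl(\frac{2n}{1+\rho}\Bigr)^sa_{n,0}.
\]

The sequences with the most atoms therefore dominate. For $d=2s$ there is one such sequence, made of $s$ copies of $\langle\rr\cc\rangle_0$, and $2\rho^2/(1+\rho)=\theta$. For $d=2s+1$, one of the copies is replaced by $\langle\rr\cc\rangle_1$, $\langle\rr\rr\cc\rangle_0$ or $\langle\rr\cc\cc\rangle_0$. This multiplies the count by $s(1+2\sqrt\rho)=s(2\sqrt2-1)$.
\end{proof}

\section{Small complexity and p-divisors}\label{sec:small}

\subsection{Complexity at most four}
An atom with nested brackets costs at least $5$. Any other atom has the form $\langle U\rangle_m$, where $m\in\{0,1\}$ and $U$ is a word in $\rr,\cc$ that begins with $\rr$ and ends with $\cc$. Its cost is the length of $U$ plus $m$. Its variety is defined by the vanishing of all $3\times3$ minors inside a Young diagram, together with $z_{11}=0$ if $m=0$. The atoms of cost at most $4$ are as follows.
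\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l}
cost & atoms\\\hline
$2$ & $\langle\rr\cc\rangle_0$\\
$3$ & $\langle\rr\cc\rangle_1$, $\langle\rr\rr\cc\rangle_0$, $\langle\rr\cc\cc\rangle_0$\\
$4$ & $\langle\rr\rr\cc\rangle_1$, $\langle\rr\cc\cc\rangle_1$, $\langle\rr\rr\rr\cc\rangle_0$, $\langle\rr\rr\cc\cc\rangle_0$, $\langle\rr\cc\rr\cc\rangle_0$, $\langle\rr\cc\cc\cc\rangle_0$
\end{tabular}
\end{center}

\begin{cor}
We have $\cx(w)=2$ if and only if one block of $w$ has the form $U\langle\rr\cc\rangle_0U'$, where $U$, $U'$ and all other blocks contain no brackets. Moreover,
\[
\sum_na_{n,2}x^n=\frac{x^4\Sch^3}{\sqrt\Delta}=x^4+9x^5+61x^6+377x^7+\cdots.
\]
\end{cor}

\begin{proof}
The first claim follows from Theorem~\ref{thm:classification}. For the second, use \eqref{eq:F} with $s=1$, $\ell=4$, $\alpha_1=\beta_1=1$ and $\Psi=1/(1-y)$.
\end{proof}

\subsection{Bases of p-divisors}

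\begin{thm}\label{thm:pdiv}
For each $d$ there is a finite list of tuples $(Z;C_1,\dots,C_k)$ such that every $Y_w$ of complexity $d$ has a p-divisor carried by one of them. For $d=2$ a single tuple suffices: the quintic del Pezzo surface with eight of its lines.
\end{thm}

\begin{proof}
Fix a p-divisor for each atom. The base for $Y_\rr$ and $Y_\cc$ is a point. A product of varieties has a p-divisor on the product of their bases, namely the sum of the pullbacks. Let $W=F_1\cdots F_k$ be as in Theorem~\ref{thm:atoms}. Then $\CC[Y_W]$ is the sum of those graded pieces of $\CC[\prod Y_{F_i}]$ whose weight lies in the sublattice $\mathsf M(T_W)$. Restrict the p-divisor of the product to this sublattice. All conditions of Section~\ref{sec:pdivdef} are inherited, provided that the sublattice meets the interior of the weight cone.

To check this, let $f_i$ be the product of all coordinates on $\CC^{L(F_i)}$. It has positive degree in the first row and in the first column. So we can choose positive integers $n_i$ that make $\prod f_i^{n_i}$ invariant under $(\CC^*)^{k-1}$, and the weight of this monomial is interior. It follows that $Y_w$ has a p-divisor carried by the product of the bases of its atoms. By Theorem~\ref{thm:atoms}(2), there are finitely many such products for each $d$.

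For $d=2$ it remains to treat $Y=Y_{\langle\rr\cc\rangle_0}$, the variety of singular $3\times3$ matrices with $z_{11}=0$. We follow the recipe of \cite[Section~11]{AH} and verify the result directly. In the coordinates
\[
(a_1,a_2,b_1,b_2,c_{11},c_{12},c_{21},c_{22})=(z_{12},z_{13},z_{21},z_{31},-z_{33},z_{23},z_{32},-z_{22})
\]
the equation of $Y$ is $\sum m_{ij}=0$, where $m_{ij}=a_ib_jc_{ij}$. The eight variables are the edges of the graph $K_{3,3}$ with one edge removed. Its seven cycles give, up to inversion, the six ratios $m_{ij}/m_{kl}$ and the ratio $m_{11}m_{22}/(m_{12}m_{21})$. They generate the group of invariant Laurent monomials.

Let $Z$ be the blow-up of the plane $\{\sum m_{ij}=0\}\subset\mathbb P^3$ at the two points $m_{i1}=m_{i2}=0$ and the two points $m_{1j}=m_{2j}=0$. No three of these are collinear, so $Z$ is the quintic del Pezzo surface. Let $C_{a_i}$ and $C_{b_j}$ be the respective exceptional curves, and let $C_{c_{ij}}$ be the strict transform of $\{m_{ij}=0\}$. An invariant Laurent monomial $f$ has divisor $\sum_z(\deg_zf)\,C_z$ on $Z$, where $z$ runs over the eight variables.

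Choose Laurent monomials $g_u$ of weight $u$ with $g_{u+u'}=g_ug_{u'}$. For $u$ in the weight cone, let $\Pi_u$ be the polytope of nonnegative real exponent vectors of weight $u$. For integral $u$ it is a lattice polytope, since the incidence matrix of a bipartite graph is totally unimodular. Let $\mu_z(u)$ be the minimum of the exponent of $z$ on $\Pi_u$, and put
\[
\mathcal D(u)=\sum_z\bigl(\deg_zg_u-\mu_z(u)\bigr)C_z.
\]
The coefficients are concave and piecewise linear. A monomial $f$ of weight $u$ gives a section $f/g_u$ of $\mathcal D(u)$, with zero divisor $\sum_z(\deg_zf-\mu_z(u))C_z$.

We claim that these sections have no common zero. No three of the curves meet, and the pairs that meet are indexed by $(c_{ij},a_i)$, $(c_{ij},b_j)$, $(c_{11},c_{22})$ and $(c_{12},c_{21})$. For each such pair $(z,z')$ we need a vertex of $\Pi_u$ that minimizes both exponents. Choose a vertex minimizing the exponent of $z$ and, subject to this, that of $z'$. If the latter is not minimal on $\Pi_u$, some edge at this vertex decreases it, and that edge must increase the exponent of $z$. Edges are parallel to the exponent vectors of the seven cycles. Inspecting these leaves, up to symmetry, only $(z,z')=(c_{11},c_{22})$ with the direction $m_{11}/m_{22}$. But then the exponents of $a_2$ and $c_{22}$ are positive at the vertex, so we can also move in the direction $m_{12}/m_{22}=a_1c_{12}/(a_2c_{22})$. This lowers the exponent of $c_{22}$ and keeps that of $c_{11}$, contradicting our choice.

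Thus $\mathcal D(u)$ is semiample. For interior $u$ the polytope $\Pi_u$ has dimension $3$, so for large $N$ all $m_{ij}/m_{kl}$ are ratios of monomials of weight $Nu$. Hence $\mathcal D(u)$ is big. Finally,
\[
\CC[Y]\subseteq\bigoplus_uH^0(Z,\mathcal D(u))\,g_u\subseteq\CC(Y).
\]
The section ring of a line bundle on $Z$ is finite over the subalgebra generated by a base-point-free linear system. So the middle ring is integral over $\CC[Y]$. Since $Y$ is normal, the first inclusion is an equality, and $\mathcal D$ is a p-divisor for $Y$.
\end{proof}

\end{document}
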